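\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=violet]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\query}{\mathsf{count}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Zhat}{\widehat{Z}}

\title{Non-adaptive Clustering with Subset Queries via Random Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{subset query} to a hidden $k$-clustering of $n$ points reports how many clusters a chosen set meets. Black, Lee, Mazumdar, and Saha (NeurIPS 2024) showed that $O(n \log k \cdot (\log k + \log\log n)^2)$ non-adaptive subset queries suffice to recover the clustering. Their algorithm treats large and small clusters by different methods, and its analysis combines an induction on cluster sizes with the connectivity threshold of random graphs.

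We give a short, elementary proof of their theorem, for every failure probability. The proof also removes the square, giving $O(n \log k \cdot (\log k + \log\log n))$ queries. The algorithm draws random sets, finds out which points have their cluster missed by each set, and groups together the points that are missed by the same sets.
\end{abstract}

\section{Introduction}

In interactive clustering, a learner has to find a hidden partition of a data set by putting simple questions to an oracle, such as a crowd of human workers. The best studied question is the \emph{same-cluster} query, which asks whether two points belong together \cite{RS07,MS17}. When answers are slow to arrive, one would like the learner to be \emph{non-adaptive}, that is, to fix all of its questions before seeing any answer. Same-cluster queries do badly under this restriction: $\Omega(n^2)$ of them are needed for $n$ points, even if there are only three clusters \cite{MS17,BLMS24}.

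Subset queries avoid this obstacle. Let $U$ be a set of $n$ points with a hidden partition into at most $k$ clusters, where $k$ is known. A query on $S \subseteq U$ is answered by $\query(S)$, the number of clusters that $S$ meets. The task is to output the partition exactly.

Chakrabarty and Liao \cite{CL24} solved this problem adaptively with an optimal $O(n)$ queries. Black, Lee, Mazumdar, and Saha \cite{BLMS24} gave the first non-adaptive algorithms with near-linear query complexity. Their main theorem \cite[Theorem 2.1]{BLMS24} achieves failure probability $\delta$ with
\begin{equation} \label{eq:old}
O\big(n \cdot \log(k/\delta) \cdot (\log k + \log\log(n/\delta))^2\big)
\end{equation}
queries. Later work has studied queries of bounded size and trade-offs with the number of rounds \cite{BMS25,CDS26}. We know of no earlier improvement on \eqref{eq:old}, and of no other proof of it.

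\subsection{Results}

Our main contribution is a simpler proof of \eqref{eq:old}, which turns out to give a better bound. The statements here are for constant failure probability. The formal versions cover every $\delta$.

\paragraph{The general case.} One algorithm, running in polynomial time, handles all values of $k$.

\begin{theorem}[Theorem~\ref{thm:main}, informal]
A hidden $k$-clustering can be recovered by a randomized, non-adaptive algorithm with $O(n \log k \cdot (\log k + \log\log n))$ subset queries.
\end{theorem}

This also implies the bound $O(n \log\log n \cdot k \log k)$, for which \cite[Section 2.2]{BLMS24} uses a separate algorithm.

\paragraph{The balanced case.} If all cluster sizes agree up to a constant factor, then \cite[Section 4]{BLMS24} gives $O(n \log k)$ queries when $k = O(n/\log^3 n)$, and $O(n \log^2 k)$ queries in general. The first half of our argument removes the restriction on $k$.

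\begin{theorem}[Theorem~\ref{thm:balanced}, informal]
For every $k$, an $O(1)$-balanced $k$-clustering can be recovered by a randomized, non-adaptive algorithm with $O(n \log k)$ subset queries.
\end{theorem}

\paragraph{Organization.} Section~\ref{sec:tech} explains the approach and credits its ingredients, and Section~\ref{sec:open} discusses what remains open. Section~\ref{sec:main} contains the entire proof of the main theorem and relies on no outside result. Section~\ref{sec:balanced} treats balanced clusters.

\subsection{Ideas and Techniques} \label{sec:tech}

\paragraph{The approach of \cite{BLMS24}.} Their algorithm recovers clusters in decreasing order of size. For a large cluster, it isolates a representative in a random set, and matches points to that representative by group testing with a binary code. For a small cluster, it subtracts the clusters already found from the answers to random queries. This simulates random same-cluster queries, which are then shown to connect the cluster. We will not need representatives, random graphs, or any order of recovery.

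\paragraph{Warm up: signatures.} For $S \subseteq U$, define
\[
Z(S) = \text{the union of all clusters that are disjoint from } S \text{.}
\]
A point $x$ lies in $Z(S)$ exactly when $\query(S \cup \{x\}) > \query(S)$, so $n+1$ queries determine $Z(S)$. Draw many random sets $S$, and let the \emph{signature} of $x$ record which of the sets $Z(S)$ contain $x$. Points of one cluster always have the same signature. Given two clusters, the larger of which has about $t$ points, a random set of density $1/t$ meets one and misses the other with constant probability. So $O(\log k)$ sets for each of the scales $t = 2,4,8,\ldots$ give all clusters distinct signatures. This already solves the problem with $O(n \log k \log n)$ queries.

\paragraph{Most scales are cheap.} A random set $S$ of density $1/t$ meets every cluster much larger than $t$, so $Z(S)$ typically has only $O(kt \log n)$ points. Moreover, comparing $\query(S \cup T)$ with $\query(S)$ reveals whether $T$ meets $Z(S)$. This is a \emph{group test} for $Z(S)$, and $O(kt\log^2 n)$ random group tests identify a set of that size. These costs form a geometric series in $t$. They exceed $n$ only at the last $O(\log k + \log\log n)$ scales, where we fall back on testing points one at a time.

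\paragraph{Sources of the ideas.} The closest earlier work is \cite{BLMS24}. It introduces the comparison of $\query(S \cup \{x\})$ with $\query(S)$ as a group test for the cluster of $x$ (Observation 1.8 there). In the balanced case, it also uses random sets that meet one cluster and miss another (Claim 4.3 there), although its decoder calls the algorithm behind \eqref{eq:old} as a subroutine. Describing a point by its relation to random sets of geometrically decreasing density is the idea of Bourgain's embedding \cite{Bou85}. The smallness of $Z(S)$ is a familiar sampling principle; see \cite{Kar98} for a version for matroids, and \cite{CDS26} for a use with same-cluster queries. Our random tests and their decoder are the standard COMP procedure, analyzed as in \cite{CCJS11}; a variant appears in \cite{BLMS24}. What we add is to compare signatures directly, and to apply group testing to $Z(S)$ instead of to a single cluster, so that one family of tests yields a signature bit for every point.

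\subsection{Open Questions and Discussion} \label{sec:open}

For constant $k$ and $\delta$ our bound is $O(n \log\log n)$, as in \cite{BLMS24}, so the following question from that paper is not settled here.

\begin{question}
Do $O(n)$ non-adaptive subset queries suffice for a randomized algorithm to recover three clusters?
\end{question}

In our algorithm, the factor $\log\log n$ counts the scales at which random group tests are no cheaper than testing every point.

\section{Clustering with $O(n \log k \cdot (\log k + \log\log n))$ Subset Queries} \label{sec:main}

Throughout, $2 \leq k \leq n$ (one cluster needs no queries), $0 < \delta < 1$, and $\log$ is to base $2$.

\begin{theorem} \label{thm:main}
There is a randomized, non-adaptive algorithm that recovers any partition of $n$ points into at most $k$ clusters, with probability at least $1-\delta$, and always makes
\[
O\big(n \cdot \log(k/\delta) \cdot (\log k + \log\log(n/\delta))\big)
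\]
subset queries. Its running time is polynomial in $n$ and $\log(1/\delta)$.
\end{theorem}

Since $\log k + \log\log(n/\delta) \geq 1$, this implies \eqref{eq:old} for all $n$, $k$ and $\delta$.

\paragraph{Algorithm.} Recall that $Z(S)$ is the union of the clusters disjoint from $S$. The difference $\query(S \cup T) - \query(S)$ counts the clusters that meet $T$ but not $S$, which gives the following.

\begin{observation} \label{obs:test}
For all $S,T \subseteq U$, we have $\query(S \cup T) = \query(S)$ if and only if $T \cap Z(S) = \emptyset$.
\end{observation}

For an integer $t \geq 2$, a \emph{random set of scale $t$} contains each point of $U$ independently with probability $1/t$. It misses a fixed set $A$ with probability $(1-1/t)^{|A|}$. As $(1-1/t)^{t-1} \geq 1/e$, we have
\begin{equation} \label{eq:miss}
\Pr[A \text{ is missed}] \leq e^{-|A|/t} \text{ for every } A \text{,}
\qquad\text{and}\qquad
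\Pr[A \text{ is missed}] > 1/3 \text{ if } |A| < t \text{.}
\end{equation}

The pseudocode is Algorithm~\ref{alg:main}. We call the sets $S$ that it draws \emph{samples}, and the members of $\cT_S$ \emph{tests}. All draws are independent, and a set drawn twice counts as two samples. No query depends on an answer, so the algorithm is non-adaptive, and it plainly runs in polynomial time.

\begin{algorithm}[ht]
\caption{Clustering by Random Signatures} \label{alg:main}
Set $r = \lceil 9 \ln(k^2/\delta) \rceil$ and $L = \lceil \ln(4rn^2/\delta) \rceil$\;
\emph{(Query Selection Phase)} \\
\For{each power of two $t$ with $2 \leq t \leq 2n$, and each of $r$ repetitions}{
  Draw a random set $S$ of scale $t$, and put $d = kLt$\;
  If $3dL < n$, let $\cT_S$ consist of $3dL$ random sets of scale $d$. Otherwise let it consist of the $n$ singletons\;
  \textbf{Query} $S$, and $S \cup T$ for each $T \in \cT_S$\;
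}
\emph{(Reconstruction Phase)} \\
For each sample $S$, form $\Zhat(S)$ by deleting from $U$ the points of every $T \in \cT_S$ with $\query(S \cup T) = \query(S)$\;
\textbf{Output} the partition in which two points are together if and only if they lie in exactly the same sets $\Zhat(S)$\;
\end{algorithm}

\paragraph{Analysis.} We need two facts: the samples tell the clusters apart, and each $Z(S)$ is computed correctly. We state them, deduce the theorem, and then prove them.

\begin{lemma} \label{lem:separate}
With probability at least $1-\delta/2$, for every two distinct clusters there is a sample that meets exactly one of them.
\end{lemma}

\begin{lemma} \label{lem:recover}
For each sample $S$, we have $\Pr[\Zhat(S) \neq Z(S)] \leq 2n e^{-L}$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:main}:} There are $\lfloor \log n \rfloor + 1 \leq n$ scales $t$, and hence at most $rn$ samples. By Lemma~\ref{lem:recover}, we have $\Zhat(S) = Z(S)$ for all of them except with probability $2rn^2e^{-L} \leq \delta/2$. So with probability at least $1-\delta$, both this and the event of Lemma~\ref{lem:separate} hold. In that case the output is correct: each $Z(S)$ is a union of clusters, and for any two distinct clusters some $Z(S)$ contains exactly one of them.

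\paragraph{Query complexity:} Put $M = 3kL^2$. A sample of scale $t$ costs $1 + \min(Mt,n)$ queries. Over the scales with $Mt < n$, the terms $Mt$ form a geometric series with sum less than $2n$. The other scales lie in $[n/M,2n]$, so there are at most $\log M + 2$ of them. The total number of queries is therefore at most
\[
r \cdot \big(n + 2n + n(\log M + 2)\big) = rn(\log M + 5) \text{.}
\]
Finally, $r = O(\log(k/\delta))$ and $L = O(\log(n/\delta))$, so $\log M = O(\log k + \log\log(n/\delta))$. \qed

\begin{proof}[Proof of Lemma~\ref{lem:separate}]
Fix distinct clusters $C, C'$ with $|C'| \leq |C|$, and let $t$ be the power of two with $|C| < t \leq 2|C|$. By \eqref{eq:miss}, a sample of scale $t$ meets $C$ with probability at least $1 - e^{-1/2} > 1/3$, and misses $C'$ with probability more than $1/3$. These events are independent because $C$ and $C'$ are disjoint. The chance that none of the $r$ samples of scale $t$ does both is thus at most $(1-1/9)^r \leq e^{-r/9} \leq \delta/k^2$. A union bound over at most $k^2/2$ pairs finishes the proof.
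\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recover}]
By Observation~\ref{obs:test}, the tests deleted in forming $\Zhat(S)$ are exactly those disjoint from $Z(S)$. Hence $\Zhat(S) = Z(S)$ as long as every point outside $Z(S)$ lies in such a test. This is automatic for singleton tests, so suppose that the tests are random.

Let $t$ be the scale of $S$. By \eqref{eq:miss}, $S$ misses a given cluster of size at least $Lt$ with probability at most $e^{-L}$. So, except with probability $ke^{-L}$, the set $Z(S)$ is a union of at most $k$ clusters of size less than $Lt$, and then $|Z(S)| < kLt = d$.

Fix such an $S$ and a point $x \notin Z(S)$. Each test contains $x$ with probability $1/d$. Independently of this, it misses $Z(S)$ with probability more than $1/3$, by \eqref{eq:miss}. The chance that no test does both is at most $(1-\frac{1}{3d})^{3dL} \leq e^{-L}$. A union bound over $x$ gives a total failure probability of at most $(k+n)e^{-L} \leq 2ne^{-L}$.
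\end{proof}

\section{The Case of Balanced Clusters} \label{sec:balanced}

Following \cite{BLMS24}, call a $k$-clustering \emph{$B$-balanced}, for $B \geq 1$, if every cluster has size between $\frac{n}{Bk}$ and $\frac{Bn}{k}$. Here only a few scales matter, and the warm up is enough.

\begin{theorem} \label{thm:balanced}
Given $B$, a randomized, non-adaptive algorithm recovers any $B$-balanced $k$-clustering, with probability at least $1-\delta$, using $O(n \log(2B) \log(k/\delta))$ subset queries.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with only the scales $\frac{n}{Bk} < t \leq \frac{2Bn}{k}$, and always use singleton tests. Then $\Zhat(S) = Z(S)$ for every sample. The proof of Lemma~\ref{lem:separate} uses only scales with $|C| < t \leq 2|C|$ for some cluster $C$, and all of these are kept. The output is therefore correct with probability at least $1-\delta/2$. There are at most $2\log B + 2$ scales, each costing $r(n+1)$ queries.
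\end{proof}

The balanced algorithms of \cite{BLMS24} also come with bounds on the size of each query, which we do not claim here.

\end{document}
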